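# The half-order gap in Reynolds-semi-robust finite element methods: an optimal scheme, a barrier, and the exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** For velocities of polynomial degree $k$, the best known viscosity-independent $L^\infty(L^2)$ error estimates for the incompressible Navier–Stokes equations on general meshes have order $k+\frac12$. We construct a local, pressure-robust, energy-stable scheme of optimal order $k+1$ for $H^{k+2}$ velocities, on arbitrary quasi-uniform simplicial meshes in two and three dimensions. We also prove that, for $H^{k+1}$ velocities, no method that tests the force with piecewise polynomials of degree $k$ can beat order $k+\frac12$, even on uniform meshes. Finally, we show that the best possible order of such methods for $H^s$ velocities is exactly $\min\{k+1,\ s-s/(s+k+1)\}$, for every real $s\ge1$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope, and let $0\le\nu\le1$. On a time interval $(0,t_F)$ consider
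$$
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0. \tag{1}
$$
For a solution we require each term of the first equation to lie in $L^1(L^2):=L^1(0,t_F;L^2(\Omega)^d)$. For $\nu=0$ we consider Euler solutions that vanish on the boundary. An error estimate is *Reynolds-semi-robust* if its constant depends on $\nu$ only through norms of the solution. It is *pressure-robust* if it does not involve $p$.

### 1.1 Previous results

Piecewise polynomials of degree $k$ approximate $u$ in $L^2$ with order $k+1$. The best semi-robust order known on general meshes is $k+\frac12$.

For scalar transport this order goes back to Johnson, Nävert and Pitkäranta [12]. For (1) it was proved for continuous interior penalty methods by Burman and Fernández [4], and for pressure-robust methods in [1, 2, 10, 11]. Castanon Quiroz and Di Pietro [5] obtained it for a Hybrid High-Order (HHO) method on polytopal meshes. It is also the order in the 2026 work [17] on the Euler equations.

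The survey of García-Archilla, John and Novo [9] concludes that the existence of a robust method of optimal order is open. For the scalar version of the question, see [20].

Order $k+1$ is known in special situations. These include scalar transport on structured or flow-aligned meshes [6, 19], and the two-dimensional Euler equations in vorticity form [16]. In the other direction, Peterson [18] and Zhou [25] showed that two particular scalar methods, upwind discontinuous Galerkin (DG) and streamline diffusion, lose half an order on specially designed meshes. Those examples do not restrict other methods.

### 1.2 An optimal scheme

Call a mesh family $(\mathcal T_h)$ *regular* if it is simplicial, conforming, shape-regular and quasi-uniform. A quasi-uniform polytopal family as in [5] can be treated through its simplicial submesh.

Let $P_k(\mathcal T_h)$ be the space of discontinuous piecewise polynomials of degree at most $k$, and let $\pi_k$ be the $L^2$ projection onto it. Let
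$$
Z^k=\{v\in P_k(\mathcal T_h)^d\cap H(\operatorname{div};\Omega):\ \operatorname{div}v=0,\ v\cdot n|_{\partial\Omega}=0\}.
$$
This is the usual divergence-free Raviart–Thomas space. We write $I^k$ for the Raviart–Thomas interpolant, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm.

Our scheme seeks $u_h(t)\in Z^k$, with $u_h(0)=I^ku_0$, such that
$$
(\partial_tu_h,v)+\nu(\nabla Ru_h,\nabla Rv)+(u_h\cdot\nabla Ru_h,Rv)=\ell(v)\qquad\forall v\in Z^k. \tag{2}
$$
Here $R:Z^k\to H^1_0(\Omega)^d$ is a linear reconstruction, independent of $\nu$, built in Section 3. On each cell, $Rv$ is a polynomial that depends on $v$ in a bounded number of nearby cells. The standard load is $\ell(v)=(f,v)$.

The convective term vanishes for $v=u_h$, so
$$\tfrac12\tfrac{d}{dt}\|u_h\|^2+\nu\|\nabla Ru_h\|^2=\ell(u_h).$$
Hence (2) has a unique global solution.

**Theorem 1 (optimal order).** *Let $k\ge0$ and let the meshes be regular. For $h\le h_0$, the solution of (2) with $\ell(v)=(f,v)$ satisfies*
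$$
\begin{aligned}
&\|u-u_h\|_{L^\infty(L^2)}+\nu^{1/2}\|\nabla(u-Ru_h)\|_{L^2(L^2)}\\
&\quad\le C\,e^{C\|u\|_{L^1(W^{1,\infty})}}\,h^{k+1}\Big(\|u\|_{W^{1,1}(H^{k+1})}+\big(\nu^{1/2}+\|u\|_{L^2(W^{1,\infty})}\big)\|u\|_{L^2(H^{k+2})}\Big)
\end{aligned}
$$
*for every solution of (1) for which these norms are finite. The constants $C$ and $h_0$ depend only on $\Omega$, $t_F$, $k$ and the mesh regularity.*

This answers the question of [9] affirmatively. The velocity space, mass matrix and load vector are the standard ones. No convexity of $\Omega$ and no relation between $\nu$ and $h$ is needed. The regularity is that assumed in [5], with global in place of broken Sobolev spaces.

### 1.3 A barrier, and the exact rate

For real $s\ge1$ put
$$
|||u|||_s=\|u\|_{L^\infty(W^{1,\infty})}+\|u\|_{H^1(H^s)}+\nu^{1/2}\|u\|_{L^2(H^{s+1})}.
$$
The known estimates of order $k+\frac12$ typically have constants controlled by $|||u|||_{k+1}$. This is so in [5] for $k\le1$, for example. Theorem 1 uses one more derivative without the weight $\nu^{1/2}$. We show that extra regularity is necessary.

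A method has **load degree $r$** if, on each mesh, its velocity is a function of $\nu$, $u_0$ and $\pi_rf$. This function may be nonlinear, nonlocal and arbitrarily expensive.

With $P_k$ velocities and exact integration, the Galerkin, interior penalty, grad-div, DG and hybridized DG methods have load degree $k$. So does the scheme of Theorem 1, and so does the method of [5] on its submesh. The streamline-upwind (SUPG) method has load degree $2k-1$.

The lower bound holds for polytopal meshes satisfying a non-alignment condition. Let $\Sigma_h$ be the union of all faces.

> **(N)** There are a ball $B\subset\Omega$, a unit vector $b$ and $\kappa\in(0,1]$, independent of $h$, such that every segment in $B$ parallel to $b$ and of length $h/\kappa$ contains a point at distance at least $\kappa h$ from $\Sigma_h$.

Condition (N) holds if each ball of radius $h$ meets a bounded number of faces and $|b\cdot n_F|\ge c>0$ for all faces $F$. Indeed, on a segment of length $h$, each nearby face then excludes a length of at most $2\kappa h/c$. In particular, (N) holds for Cartesian meshes, hexagonal meshes and every regular family with finitely many face directions, such as uniform refinements of a fixed mesh.

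Define
$$\alpha(s,r)=s-\frac{s}{s+r+1}.$$

**Theorem 2 (barrier).** *Assume (N). Let $r\ge0$, $s\ge1$ and $M>0$. There is $c>0$ with the following property. For each small $h$ there is $\nu_h>0$ such that, for every $\nu\in[0,\nu_h]$, there are two smooth solutions $(u^\pm,p^\pm)$ of (1), with forces $f^\pm$, satisfying*
$$
|||u^\pm|||_s\le M,\qquad u^+(0)=u^-(0),\qquad \pi_rf^+=\pi_rf^-,\qquad \|u^+(t_F)-u^-(t_F)\|\ge2c\,h^{\alpha(s,r)}.
$$
*Hence every method of load degree $r$ has error at least $c\,h^{\alpha(s,r)}$ on one of them. The pressures can be made as small as desired in any fixed Sobolev norm.*

**Theorem 3 (the barrier is attained).** *Let the meshes be regular, and let $r\ge k\ge0$ and $s\ge1$. For small $h$ there are a local reconstruction $R$ and a linear map $\Phi:Z^k\to Z^r$, both independent of $\nu$, such that (2) with $\ell(v)=(f,\Phi v)$ satisfies*
$$
\|u-u_h\|_{L^\infty(L^2)}\le C\,h^{\min\{k+1,\ \alpha(s,r)\}}
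$$
*whenever $|||u|||_s\le M$. The constant depends on $M$, but not on $h$, $\nu$ or $p$.*

**Corollary 4 (exact rate).** *Let the meshes be regular and satisfy (N), and let $r\ge k$. Then, as $h\to0$,*
$$
\inf_{\text{methods}}\ \sup_{0<\nu\le1}\ \sup_{|||u|||_s\le M}\|u-u_h\|_{L^\infty(L^2)}\ \asymp\ h^{\min\{k+1,\ \alpha(s,r)\}},
$$
*where the infimum is over all methods of load degree $r$ with $u_h(t)\in P_k(\mathcal T_h)^d$.*

*Proof.* Only the lower bound $h^{k+1}$ is not contained in Theorems 2 and 3. Take a steady, smooth, compactly supported solenoidal field that equals a small multiple of $x_2^{k+1}e_1$ on a ball, and define $f$ by (1). By scaling, the distance of this field from $P_k(\mathcal T_h)^d$ is at least $ch^{k+1}$. ∎

Three special cases are worth stating.

* Since $\alpha(k+1,k)=k+\frac12$, the classical order is optimal for $H^{k+1}$ velocities among all methods of load degree $k$.
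* With load degree $k$, order $k+1$ is attainable if and only if
$$s\ge\tfrac12+\sqrt{(k+1)^2+\tfrac14}.$$
This threshold lies strictly between $k+\frac32$ and $k+2$.
* For every $s>k+1$, some finite load degree gives order $k+1$. For $s=k+1$, none does.

**Scope.** As in [5], the results are semi-discrete. Like all semi-robust estimates, the upper bounds depend on norms of $u$, so they say nothing about unresolved boundary layers. The stencil of $R$ is bounded but wider than a DG stencil, and we make no claim about practical efficiency. The map $\Phi$ has range of order $h^{1-1/(s+r+1)}$. Theorem 2 concerns forced flows.

**Borrowed ideas.** Applying differential operators to a higher-order reconstruction is the principle of HHO methods and of patch reconstruction methods [14, 24]. Moment-preserving smoothers appear in [23]. Filtering at a scale that is a fractional power of $h$ appears in DG post-processing [15]. Arguing with indistinguishable data is standard in information-based complexity [22].

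**Notation.** We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $h$ and $\nu$, and $\|\cdot\|_D$ for the $L^2(D)$ norm. In two dimensions, curl and $\times$ have their usual scalar and vector meanings. In Sections 2 and 5 we set $\tau=s+r+1$ and $\delta=h^{1-1/\tau}$. Then $h\ll\delta\ll1$, and
$$
(h/\delta)^\tau=h,\qquad \delta^s=h^{\alpha(s,r)}=h^{s-1}(h/\delta)^{r+1}. \tag{3}
$$

## 2. Proof of the barrier

We create a wave of wavelength $\delta$ across a uniform stream. The force that creates it consists of derivatives of order $r+1$ of a function vanishing near $\Sigma_h$. It is therefore invisible to $\pi_r$.

Choose coordinates with $b=e_1$ and $[-4a,4a]^d\subset B$ for some $a>0$.

**Lemma 5.** *For small $h$ there is a smooth function $\sigma$ on $(-3a,3a)^d$ such that $\partial_1\sigma=1$ near $\Sigma_h$ and $|D^j\sigma|\le C_jh^{1-j}$ for all $j\ge0$.*

*Proof.* By mollification, choose $\chi_0$ with $0\le\chi_0\le1$ and $|D^j\chi_0|\lesssim h^{-j}$, equal to $0$ within distance $\kappa h/4$ of $\Sigma_h$ and to $1$ beyond distance $\kappa h/2$.

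Let $\lambda=3h/\kappa$. Let $\gamma$ be a fixed smooth $1$-periodic function with $0\le\gamma\le1$, equal to $0$ near the integers and to $1$ on $[\frac13,\frac23]$. Write $x=(x_1,x')$. In the slab $i\lambda\le x_1\le(i+1)\lambda$ define
$$
\chi(x)=\frac{\lambda\,\gamma(x_1/\lambda)\,\chi_0(x)}{\int_{i\lambda}^{(i+1)\lambda}\gamma(y/\lambda)\,\chi_0(y,x')\,dy}.
$$
By (N), the middle third of the segment of integration contains a point at distance at least $\kappa h$ from $\Sigma_h$. So the denominator is at least $\kappa h/2$.

Thus $\chi$ is smooth, vanishes near $\Sigma_h$, satisfies $|D^j\chi|\lesssim h^{-j}$, and has mean $1$ on each such segment. Put $\sigma(x)=\int_0^{x_1}(1-\chi(y,x'))\,dy$. In the $i$-th slab the lower limit may be replaced by $i\lambda$, which gives the bounds. ∎

**Proof of Theorem 2.**

*Step 1: the flows.* Take a solenoidal $U\in C_c^\infty(\Omega)^d$ with $U=e_1$ on $(-3a,3a)^d$. Put $\bar u=\beta U$, with $\beta>0$ so small that $\beta t_F\le a$ and $|||\bar u|||_s\le M/2$ for all $\nu\le1$.

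Fix a nonzero $A\in C_c^\infty((-a,a)^d)$. Fix a smooth $\theta$ with $\theta=0$ on $(-\infty,t_F/3]$ and $\theta=1$ on $[2t_F/3,\infty)$. For a constant $\varepsilon>0$ define
$$
\Psi=\theta\big(t-\sigma(x)/\beta\big)\,A(x-\beta te_1)\cos(x_2/\delta),\qquad
w=\varepsilon\,\delta^\tau\,(e_1\partial_2-e_2\partial_1)\,\partial_2^r\Psi .
$$
The field $w$ is smooth and solenoidal. It is supported in the region where $\bar u=\beta e_1$.

For small $h$ we have $|\sigma|/\beta<t_F/3$. Hence $w(0)=0$ and $\Psi(t_F)=A(x-\beta t_Fe_1)\cos(x_2/\delta)$. In $\partial_2^{r+1}\Psi(t_F)$, the term with all derivatives on the cosine dominates. Therefore
$$\|w(t_F)\|\gtrsim\varepsilon\,\delta^{\tau-r-1}=\varepsilon\,h^{\alpha(s,r)}. \tag{4}$$

*Step 2: regularity.* Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0=\theta(t)A(x-\beta te_1)\cos(x_2/\delta)$. Lemma 5, the chain rule and $h\le\delta$ give, for $i\in\{0,1\}$ and all $j\ge0$,
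$$
|\partial_t^iD^j\Psi_0|\lesssim\delta^{-j},\qquad |\partial_t^iD^j\Psi_1|\lesssim h^{1-j}.
$$
Interpolating for each part separately and using (3), we get
$$\|\partial_t^i\Psi\|_{H^\tau}\lesssim\delta^{-\tau}+h^{1-\tau}=2\delta^{-\tau}.$$
Since $r+2\le\tau$, we also have $\|\Psi\|_{W^{r+2,\infty}}\lesssim\delta^{-\tau}$. We can therefore fix $\varepsilon$, independently of $h$, so that
$$\|w\|_{L^\infty(W^{1,\infty})}+\|w\|_{H^1(H^s)}\le M/4. \tag{5}$$

*Step 3: invisibility.* Let $\mathcal A_\nu y=\bar u\cdot\nabla y+y\cdot\nabla\bar u-\nu\Delta y$. Then $\mathcal A_0w=\beta\partial_1w$. Moreover,
$$
(\partial_t+\beta\partial_1)\Psi=(1-\partial_1\sigma)\,\theta'(t-\sigma/\beta)\,A(x-\beta te_1)\cos(x_2/\delta),
$$
and this function vanishes near $\Sigma_h$. Each component of $\partial_tw+\mathcal A_0w$ is a multiple of one of its derivatives of order $r+1$. Integrating by parts $r+1$ times in each cell gives
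$$\pi_r(\partial_tw+\mathcal A_0w)=0. \tag{6}$$

*Step 4: positive viscosity.* Fix $h$. Let $\mathcal D$ be the space of solenoidal fields in $C_c^\infty(\Omega)^d$, and let $X=P_r(\mathcal T_h)^d$.

By the Helmholtz decomposition, $\mathcal D+\nabla C^\infty(\overline\Omega)$ is dense in $L^2(\Omega)^d$. Since $X$ is finite-dimensional, there are linear maps $\mathsf S:X\to\mathcal D$ and $\mathsf P:X\to C^\infty(\overline\Omega)$ with $\pi_r(\mathsf S\xi+\nabla\mathsf P\xi)=\xi$ for all $\xi\in X$.

Solve in $X$ the linear ordinary differential equation
$$\xi'+\pi_r\mathcal A_\nu\mathsf S\xi=\nu\,\pi_r\Delta w,\qquad\xi(0)=0.$$
Put $w_\nu=w+\mathsf S\xi$ and $q=\mathsf P\xi'$. By (6),
$$\pi_r(\partial_tw_\nu+\mathcal A_\nu w_\nu+\nabla q)=-\nu\pi_r\Delta w+\xi'+\pi_r\mathcal A_\nu\mathsf S\xi=0 .$$

Let $u^\pm=\bar u\pm w_\nu$ and $p^\pm=\pm q$, and define $f^\pm$ by (1). The terms quadratic in $w_\nu$ cancel in the difference, so
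$$f^+-f^-=2(\partial_tw_\nu+\mathcal A_\nu w_\nu+\nabla q).$$
Thus $\pi_rf^+=\pi_rf^-$, and $u^\pm(0)=\bar u$.

For fixed $h$, the functions $\mathsf S\xi$ and $q$ are $O(\nu)$ in every space-time $C^j$ norm. Also $\nu^{1/2}\|w\|_{L^2(H^{s+1})}\to0$ as $\nu\to0$. The remaining claims follow from (4) and (5) for all sufficiently small $\nu$. ∎

**Remark (a single bad solution).** The solutions above depend on $h$. For $\nu=0$ and a method that depends measurably on its data, one solution suffices.

Take amplitudes $A_1,A_2,\dots$ with disjoint supports. Steps 1–3 give mesh sizes $h_j\to0$ and fields $w_j$ with disjoint supports such that
$$|||w_j|||_s\le2^{-j-1}M,\qquad \|w_j(t_F)\|\ge h_j^{\alpha(s,r)}/|\log h_j|.$$
Put $u=\bar u+\sum_j\pm w_j$, with independent fair signs. The $j$-th sign affects neither $u_0$ nor $\pi_rf$ on $\mathcal T_{h_j}$. So the error on that mesh is at least $\|w_j(t_F)\|$ with probability at least $\frac12$. By Fatou's lemma, for some choice of signs this happens for infinitely many $j$.

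**Remark (the steady scalar problem).** The same barrier holds for $-\nu\Delta u+\partial_1u+u=f$ with $u\in H_0^1(\Omega)$. Take nonzero bump functions $\vartheta$ and $A$ supported in $(-a,a)$ and $(-a,a)^{d-1}$, and put
$$u=\delta^\tau\partial_2^{r+1}\big[e^{-x_1}\vartheta(x_1-\sigma)A(x')\cos(x_2/\delta)\big].$$
As above, $\|u\|_{H^s}\lesssim1$, $\|u\|\ge c\delta^s-Ch^s$ and $\pi_r(\partial_1u+u)=0$.

The map $\pi_r(\partial_1+1):C_c^\infty(\Omega)\to P_r(\mathcal T_h)$ is onto, because $\partial_1v=v$ has no nonzero polynomial solution. So for small $\nu$ an $O(\nu)$ correction of $u$ restores $\pi_rf=0$. Then $u$ and $-u$ are indistinguishable. In particular, no method of finite load degree satisfies $\|u-u_h\|\le Ch^{k+1}\|u\|_{H^{k+1}}$ uniformly in $\nu$.

## 3. The reconstruction

From now on the meshes are regular. Let $\nabla_h$ be the cellwise gradient, and let $\omega_T$ be the union of the cells touching $T$. Let $\mathcal V$ be the space of piecewise $H^1$ fields in $H(\operatorname{div};\Omega)$ with zero divergence and zero normal trace on $\partial\Omega$. Fields in $\mathcal V$ are orthogonal to gradients.

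We use the following standard facts.

**Interpolation** [3]. The operator $I^j$ is defined by normal moments of degree $j$ on faces and moments of degree $j-1$ on cells. It reproduces $P_j^d$, maps solenoidal fields on a cell to solenoidal fields in $P_j^d$, and maps $\mathcal V$ onto $Z^j$. It satisfies $\|I^jz\|_T\lesssim\|z\|_T+h\|\nabla z\|_T$.

**Extension** [21]. We extend $u(t)$ to $\mathbb R^d$ by Stein's operator, which is bounded on $W^{1,\infty}$ and on every $H^\mu$, $\mu\ge0$. The extension need not be solenoidal outside $\Omega$.

**Approximation** [7]. Put $d_j(g;D)=\inf_{q\in P_j}\|g-q\|_D$, componentwise for vectors and matrices. For a family of balls $B$ of radius $\epsilon\lesssim1$ with bounded overlap,
$$
\sum_Bd_j(g;B)^2\lesssim\epsilon^{2\mu}\|g\|^2_{H^\mu(\mathbb R^d)},\qquad0\le\mu\le j+1. \tag{7}
$$

**Smoothing.** For $m\ge1$ there is a local linear map $E:P_m(\mathcal T_h)^d\to H_0^1(\Omega)^d$, with piecewise polynomial values, such that $\pi_mEy=y$ and
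$$
\|y-Ey\|_T\lesssim\|y-z\|_{\omega_T}+h\|\nabla_h(y-z)\|_{\omega_T}\qquad\forall z\in H^1_0(\Omega)^d. \tag{8}
$$
To obtain $E$, average $y$ at the interior Lagrange nodes and set the boundary values to zero. The error of this averaging is bounded by the jumps and boundary traces of $y$ [13], which equal those of $y-z$. Then add, on each cell, the cell bubble times the element of $P_m^d$ that restores the moments.

Fix $m\ge k+1$. Let $B_T$ be the ball of radius $C_0h$ about the barycentre of $T$. Define
$$
\operatorname{osc}_T(g)=d_{m-1}(g;B_T),\qquad \operatorname{osc}(g)^2=\sum_T\operatorname{osc}_T(g)^2,\qquad \eta_T^k(z)=h\inf_{q\in P_k^d}\|\nabla(z-q)\|_T .
$$

**Lemma 6.** *For a sufficiently large constant $C_0$ and all small $h$, there are linear maps $J:\mathcal V\to Z^k$ and $R:Z^k\to H_0^1(\Omega)^d$ with the following properties. On each cell $T$, their values are polynomials of bounded degree that depend only on the argument in $B_T$. For all $z\in\mathcal V$, $v\in Z^k$ and $g\in L^2(\mathbb R^d)^d$,*
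$$\|z-Jz\|^2\lesssim\sum_T\eta^k_T(z)^2,\qquad |(g,z-Jz)|\lesssim\sum_T\operatorname{osc}_T(g)\,\eta^k_T(z), \tag{9}$$
$$\|v-Rv\|\lesssim h\|\nabla Rv\|\lesssim\|v\|,\qquad |(g,v-Rv)|\lesssim\operatorname{osc}(g)\,h\|\nabla Rv\|. \tag{10}$$
*If $z\in H^1(\mathbb R^d)^d$ and $z|_\Omega\in\mathcal V\cap H_0^1(\Omega)^d$, then*
$$\|\nabla(z-RJz)\|_T\lesssim\operatorname{osc}_T(\nabla z). \tag{11}$$

Estimate (11) says that $R$ recovers gradients to order $m$ from data of degree $k$. The last estimate in (10) is what allows us to keep the standard mass matrix and load.

*Proof.* **Step 1: local solenoidal pieces of $I^m-I^k$.** We construct linear maps $D_T:H^1(T)^d\to Z^m$ such that
$$
\operatorname{supp}D_Tz\subset\omega_T,\qquad I^kD_Tz=0,\qquad\|D_Tz\|\lesssim\eta^k_T(z),\qquad \sum_TD_Tz=I^mz-I^kz\ \text{ for }z\in\mathcal V. \tag{12}
$$

Let $F$ be a face of $T$, and let $\varphi\in P_m(F)$ be orthogonal to $P_k(F)$. Since $\varphi$ has zero mean, there is a solenoidal $y\in P_m(T)^d$ with outward normal trace $\varphi$ on $F$ and $0$ on the other faces. A fixed linear choice on the reference simplex and the Piola transform give $\|y\|_T\lesssim h^{1/2}\|\varphi\|_F$.

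Put $\mathcal L_{T,F}\varphi=y-I^ky$. This field is solenoidal, has the same normal trace as $y$, and is annihilated by $I^k$.

For $z\in H^1(T)^d$, let $\varphi_F$ be the outward normal trace of $(I^m-I^k)z$ on $F$. It is orthogonal to $P_k(F)$. Let $y_T$ be the $L^2(T)$ projection of
$$(I^m-I^k)z-\sum_{F\subset\partial T}\mathcal L_{T,F}\varphi_F$$
onto the solenoidal fields in $P_m(T)^d$ that have zero normal trace and are annihilated by $I^k$. If $\operatorname{div}z=0$, this projection changes nothing.

Assign each interior face to one of its two cells. If $F=T\cap T'$ is assigned to $T$, let $y_F$ equal $\mathcal L_{T,F}\varphi_F$ on $T$ and $-\mathcal L_{T',F}\varphi_F$ on $T'$. Extend all these fields by zero. Let $D_Tz$ be $y_T$ plus the sum of the $y_F$ over the faces assigned to $T$.

The map $D_T$ annihilates $P_k^d$, and $\|D_Tz\|\lesssim\|z\|_T+h\|\nabla z\|_T$. With Poincaré's inequality this gives the bound in (12). For $z\in\mathcal V$, the traces $\varphi_F$ vanish on boundary faces and are opposite on the two sides of an interior face. This gives the sum in (12).

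**Step 2: sampling balls and correction balls.** Let $\rho=Lh$, where $L\ge2$ will be fixed below. Take a Cartesian grid of cubes of side $8\rho$. In each cube contained in $\Omega$, choose two balls $S$ and $S'$ of radius $\rho$ whose doubles are disjoint and lie in the cube. A cell that meets one of these balls lies in its double.

Since $\Omega$ is Lipschitz, for small $h$ every cell $T$ lies within distance $C\rho$ of such a cube. Choose one, and call its balls $S_T$ and $S'_T$.

*Fitting on $S_T$.* For $q\in P_m^d$,
$$\|q-I^kq\|_{S_T}\le Ch\|\nabla q\|_{2S_T}\le CL^{-1}\|q\|_{S_T},$$
with $C$ independent of $L$. For large $L$ it follows that $\|I^kq\|_{S_T}\ge\frac12\|q\|_{S_T}$. Hence
$$Q_Tv=\operatorname*{arg\,min}_{q\in P_m^d}\|I^kq-v\|_{S_T}$$
defines a linear map with
$$Q_TI^kq=q\quad(q\in P_m^d),\qquad\|Q_Tv\|_{S_T}\le2\|v\|_{S_T}. \tag{13}$$

*Matching moments on $S_T'$.* We claim that each $y\in Z^m$ supported in $\omega_T$ has a companion $Y_Ty\in Z^k$, linear in $y$, such that
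$$
\operatorname{supp}Y_Ty\subset2S'_T,\qquad (y-Y_Ty,q)=0\quad\forall q\in P_m^d,\qquad\|Y_Ty\|\lesssim\|y\|. \tag{14}
$$
Let $X_T$ be the $L^2(S'_T)$-orthogonal complement of $\nabla P_{m+1}$ in $P_m^d$. The curl is injective on $X_T$. Let $\phi\ge0$ be a fixed nonzero bump function, rescaled to $S'_T$. For $q\in X_T$ put $c_q=\rho^2\operatorname{curl}(\phi\operatorname{curl}q)\in\mathcal V$. By scaling,
$$
(c_q,q)=\rho^2\int\phi\,|\operatorname{curl}q|^2\ge c\|q\|_{S'_T}^2,\qquad\|c_q-I^kc_q\|\le Ch\|\nabla c_q\|\le CL^{-1}\|q\|_{S'_T},
$$
with $c$ and $C$ independent of $L$. For large $L$, the form $(q,q')\mapsto(I^kc_q,q')$ is therefore coercive on $X_T$. We now fix $L$.

Solve $(I^kc_q,q')=(y,q')$ for all $q'\in X_T$, and set $Y_Ty=I^kc_q$. Both $y$ and $Y_Ty$ are orthogonal to gradients, so their moments agree on all of $P_m^d$. The norm bound follows from coercivity and from $\|q\|_{\omega_T}\lesssim\|q\|_{S'_T}$. This proves (14).

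**Step 3: definitions.** Put
$$
Jz=I^kz+\sum_TY_TD_Tz,\qquad \widetilde Rv=v+\sum_T(1-Y_T)D_TQ_Tv,\qquad R=E\widetilde R .
$$
All these maps have range $O(h)$, and the supports in each sum have bounded overlap. Choose $C_0$ so large that $B_T$ contains all the neighbourhoods of $T$ used below.

On a cell that meets a sampling ball, all the $Y$-terms vanish. Since $I^kD_T=0$, on such a cell we have
$$Jz=I^kz,\qquad v=I^k\widetilde Rv=I^k\pi_mRv. \tag{15}$$

**Step 4: proof of (9).** By (12),
$$z-Jz=(z-I^mz)+\sum_T(1-Y_T)D_Tz. \tag{16}$$
On each cell $T$, the first term is orthogonal to $P_{m-1}^d$ and has norm $\lesssim\eta^k_T(z)$. By (12) and (14), the $T$-th term of the sum has the same two properties and is supported in $B_T$. This gives (9).

**Step 5: proof of (10).** The local bounds give $\|Rv\|\lesssim\|v\|$. An inverse inequality then gives $h\|\nabla Rv\|\lesssim\|v\|$. Next,
$$Rv-v=(Rv-\pi_mRv)+\sum_T(1-Y_T)D_TQ_Tv.$$
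The first term is cellwise orthogonal to $P_m^d$ and has norm $\lesssim h\|\nabla Rv\|$.

Let $\bar v$ be the mean of $Rv$ on $2S_T$. The map $D_TQ_T$ annihilates constants. So (13), (15) and Poincaré's inequality give
$$
\|D_TQ_Tv\|\lesssim\|v-\bar v\|_{S_T}=\|I^k\pi_m(Rv-\bar v)\|_{S_T}\lesssim\|Rv-\bar v\|_{2S_T}\lesssim h\|\nabla Rv\|_{2S_T}.
$$
Together with (14), this proves the rest of (10).

**Step 6: proof of (11).** Let $y=\widetilde RJz$. By (15), $Q_{T'}Jz=Q_{T'}I^kz$ for every cell $T'$. With (16) we obtain
$$y-z=(I^mz-z)+\sum_{T'}(1-Y_{T'})D_{T'}\big(Q_{T'}I^kz-z\big).$$
The right-hand side is a local linear expression that is defined for every $z\in H^1$. By (13) it vanishes for $z\in P_m^d$. Hence, for every $q\in P_m^d$,
$$\|y-z\|_{\omega_T}+h\|\nabla_h(y-z)\|_{\omega_T}\lesssim\|z-q\|_{B_T}+h\|\nabla(z-q)\|_{B_T}.$$

Take for $q$ the averaged Taylor polynomial of $z$ on $B_T$, adjusted by a constant so that $z-q$ has zero mean. Averaged Taylor polynomials are $L^2$-bounded projections and commute with differentiation. So the right-hand side is $\lesssim h\operatorname{osc}_T(\nabla z)$. Since $RJz=Ey$, (8) and an inverse inequality give (11). ∎

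By (9) and standard polynomial approximation,
$$\|z-Jz\|\lesssim h^{\min\{\mu,k+1\}}\|z\|_{H^\mu}\qquad(z\in\mathcal V\cap H^\mu,\ \mu\ge1). \tag{17}$$
The same bound holds for $I^k$.

## 4. The error estimate

For $v\in\mathcal V$ the pressure drops out of (1):
$$(f,v)=(g,v),\qquad g:=\partial_tu+u\cdot\nabla u-\nu\Delta u. \tag{18}$$

We compare $u_h$ with $Jw$, where $w(t)$ is a Lipschitz field on $\mathbb R^d$ whose restriction to $\Omega$ lies in $\mathcal V\cap H^1_0(\Omega)^d$. We assume $w\in W^{1,1}(H^1)$ and, if $\nu>0$, $w\in L^2(H^2)$. Suppose that the residual
$$\varrho(v):=\ell(v)-(\partial_tw+u\cdot\nabla w-\nu\Delta w,v)$$
satisfies
$$|\varrho(v)|\le\varrho_0(t)\|v\|+\nu\varrho_1(t)\|\nabla Rv\|\qquad\forall v\in Z^k.$$
Define the following functions of time: $\Lambda=\|\nabla w\|_{L^\infty(\mathbb R^d)}$ and
$$
\begin{aligned}
\epsilon_0&=\varrho_0+\|(1-J)\partial_tw\|+\Lambda\|u-Jw\|+\operatorname{osc}(u\cdot\nabla w)+\Big(\sum_T\|u\|_{L^\infty(T)}^2\operatorname{osc}_T(\nabla w)^2\Big)^{1/2},\\
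\epsilon_1&=\varrho_1+h\operatorname{osc}(\Delta w)+\operatorname{osc}(\nabla w).
\end{aligned}
$$
Terms carrying a factor $\nu$ are omitted when $\nu=0$.

**Proposition 7.** *The error $e=u_h-Jw$ satisfies*
$$
\|e\|_{L^\infty(L^2)}+\nu^{1/2}\|\nabla Re\|_{L^2(L^2)}\lesssim \exp\big(C\|\Lambda\|_{L^1}\big)\big(\|e(0)\|+\|\epsilon_0\|_{L^1}+\nu^{1/2}\|\epsilon_1\|_{L^2}\big).
$$

*Proof.* Put $W=RJw$. An inverse inequality and (11) give
$$\|\nabla W\|_{L^\infty(T)}\lesssim h^{-d/2}\|\nabla W\|_T\lesssim h^{-d/2}\|\nabla w\|_{B_T}\lesssim\Lambda .$$
Since $Rv\in H_0^1$, we have $-(\Delta w,Rv)=(\nabla w,\nabla Rv)$. Substituting $u_h=Jw+e$ in (2) gives
$$
\begin{aligned}
(\partial_te,v)&+\nu(\nabla Re,\nabla Rv)+(u_h\cdot\nabla Re,Rv)\\
={}&\varrho(v)+((1-J)\partial_tw,v)+(u\cdot\nabla w-\nu\Delta w,\ v-Rv)\\
&+\nu(\nabla(w-W),\nabla Rv)+(u\cdot\nabla(w-W),Rv)+((u-Jw-e)\cdot\nabla W,Rv).
\end{aligned}
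$$
Take $v=e$. The convective term on the left vanishes because $u_h\in\mathcal V$.

On the right, use (10) for the third term, (11) for the fourth and fifth, and $\|\nabla W\|_{L^\infty}\lesssim\Lambda$ for the last. With $\|Re\|\lesssim\|e\|$ this gives
$$
\tfrac12\tfrac d{dt}\|e\|^2+\nu\|\nabla Re\|^2\le C\big(\Lambda\|e\|^2+\epsilon_0\|e\|+\nu\epsilon_1\|\nabla Re\|\big).
$$
Young's and Gronwall's inequalities conclude the proof. ∎

**Proof of Theorem 1.** Take $m=k+1$ and $w=u$. By (18), $\varrho=0$. Moser's product inequality gives
$$\|u\cdot\nabla u\|_{H^{k+1}}\lesssim\|u\|_{W^{1,\infty}}\|u\|_{H^{k+2}}.$$
Hence (7) and (17) give
$$
\epsilon_0\lesssim h^{k+1}\big(\|\partial_tu\|_{H^{k+1}}+\|u\|_{W^{1,\infty}}\|u\|_{H^{k+2}}\big),\qquad
\epsilon_1\lesssim h^{k+1}\|u\|_{H^{k+2}},\qquad\|e(0)\|\lesssim h^{k+1}\|u_0\|_{H^{k+1}}.
$$
Apply Proposition 7. Then add the bounds $\|u-Ju\|\lesssim h^{k+1}\|u\|_{H^{k+1}}$ and $\|\nabla(u-RJu)\|\lesssim h^{k+1}\|u\|_{H^{k+2}}$, which follow from (17) and (11). ∎

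## 5. Attaining the barrier

We filter the load at the wavelength $\delta$ of the counterexample. The filter must preserve solenoidal fields, so that the pressure stays invisible. It can be switched off within distance $O(\delta)$ of the wall, because $|u|\lesssim\delta$ there.

Set $l=\lceil s\rceil+r$ and $m=2l+1$. Let $J$ and $R$ be given by Lemma 6 for the degrees $(k,m)$. Let $J_r:\mathcal V\to Z^r$ be the map $J$ for the degrees $(r,m)$. Use the larger of the two constants $C_0$, and take $h$ so small that $C_0h\le\delta$.

We need a product estimate on balls $B$:
$$
d_{2l}(g_1g_2;B)\lesssim\|g_1\|_{L^\infty(B)}\,d_l(g_2;B)+\|g_2\|_{L^\infty(B)}\,d_l(g_1;B). \tag{19}
$$
To prove it, let $q_i$ be the $L^2(B)$ projection of $g_i$ onto $P_l$. Write $g_1g_2-q_1q_2=g_1(g_2-q_2)+(g_1-q_1)q_2$, and use $\|q_2\|_{L^\infty(B)}\lesssim\|g_2\|_{L^\infty(B)}$.

### 5.1 A solenoidal filter

Choose a smooth radial function $G$, supported in the unit ball, with $\widehat G(\xi)=1+O(|\xi|^{m+3})$. A linear combination of dilates of a radial bump function will do.

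Let $\Gamma$ be the fundamental solution of $-\Delta$, and put $N=\Gamma-\Gamma*G$. By the mean value property, $N$ vanishes outside the unit ball. Also $N\in W^{1,1}(\mathbb R^d)$.

Put $G_\delta=\delta^{-d}G(\cdot/\delta)$ and $N_\delta=\delta^{2-d}N(\cdot/\delta)$. Then $|\xi|^2\widehat{N_\delta}(\xi)=1-\widehat G(\delta\xi)$. It follows that $N_\delta*q=0$ for $q\in P_m$, and that
$$\|D^jN_\delta*y\|\lesssim\delta^{2-j+\mu}\|y\|_{H^\mu}\qquad(j=0,1,2,\quad0\le\mu\le m), \tag{20}$$
$$\operatorname{curl}\operatorname{curl}N_\delta*y=y-G_\delta*y+\nabla N_\delta*\operatorname{div}y. \tag{21}$$

Take $\zeta\in C_c^\infty(\Omega)$ with $|D^j\zeta|\lesssim\delta^{-j}$, equal to $0$ within distance $2\delta$ of $\partial\Omega$ and to $1$ beyond distance $3\delta$. Define
$$
Ky=\operatorname{curl}\big(\zeta\,N_\delta*\operatorname{curl}y\big),\qquad K^*y=\operatorname{curl}N_\delta*(\zeta\operatorname{curl}y).
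$$
By (20), $K$ is bounded on $L^2$, and $K^*$ is its adjoint. Both depend only on $y|_\Omega$. Both produce solenoidal fields with compact support in $\Omega$. The map in Theorem 3 is
$$\Phi v=J_r(v-K^*v).$$

Let $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>4\delta\}$.

**Lemma 8.**

1. *For every ball $B$ of radius $\delta$, $\|Ky\|_B\lesssim d_m(y;2B)$. For integer $j$ and real $\mu$ with $0\le j\le\mu\le m$,*
$$\|Ky\|_{H^j}\lesssim\delta^{\mu-j}\|y\|_{H^\mu},\qquad\|Ky\|_{H^\mu}\lesssim\|y\|_{H^\mu}.$$
2. *If $u$ is Lipschitz and solenoidal in $\Omega$, then $\|\nabla Ku\|_{L^\infty}\lesssim\|\nabla u\|_{L^\infty}$, and $u-Ku=G_\delta*u$ in $\Omega_\delta$.*
3. *If $v\in Z^k$, then $z=v-K^*v$ belongs to $\mathcal V$, $\|\nabla_hz\|\lesssim\|\nabla Rv\|$, and $z=G_\delta*v$ in $\Omega_\delta$.*

*Proof.* (1) The operator $K$ annihilates $P_m^d$, and $N_\delta$ is supported in a ball of radius $\delta$. Leibniz' rule and (20) with $\mu=0$ therefore give
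$$\|D^jKy\|_B\lesssim\sum_{i\le j}\delta^{i-j}\|D^i(y-q)\|_{2B}\qquad\forall q\in P_m^d.$$
The case $j=0$ is the first claim. The Bramble–Hilbert lemma gives the others for integer $\mu$, and interpolation gives them for real $\mu$.

(2) By (21),
$$Ku=\zeta\,(u-G_\delta*u)+\nabla\zeta\times(N_\delta*\operatorname{curl}u).$$
Now use $\|u-G_\delta*u\|_{L^\infty}\lesssim\delta\|\nabla u\|_{L^\infty}$, $\|N_\delta\|_{L^1}\lesssim\delta^2$ and $\|\nabla N_\delta\|_{L^1}\lesssim\delta$.

(3) Let $y\in H(\operatorname{div};\Omega)$ be piecewise $H^1$. Since $\zeta\operatorname{curl}y=\operatorname{curl}(\zeta y)-\nabla\zeta\times y$, (21) gives
$$
K^*y=\zeta y-G_\delta*(\zeta y)+\nabla N_\delta*\operatorname{div}(\zeta y)-\operatorname{curl}N_\delta*(\nabla\zeta\times y).
$$
By (20), $K^*y$ is piecewise $H^1$, and
$$\|\nabla_hK^*y\|\lesssim\|\nabla_hy\|+\delta^{-1}\|y\|.$$
Taking $y=v$ shows that $z\in\mathcal V$ and that $z=G_\delta*v$ in $\Omega_\delta$.

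For $y=v-Rv$, (10) and an inverse inequality give $\|\nabla_hy\|+\delta^{-1}\|y\|\lesssim\|\nabla Rv\|$. Finally, the definition of $K^*$ and (20) give $\|\nabla K^*Rv\|\lesssim\|\nabla Rv\|$. Adding these bounds proves the gradient estimate. ∎

### 5.2 Proof of Theorem 3

Constants may now depend on $M$. Thus $\|u(t)\|_{W^{1,\infty}}+\|u(t)\|_{H^s}\lesssim1$ for almost every $t$.

We apply Proposition 7 with $w=u-Ku$. By Lemma 8, $w$ is admissible, $\Lambda\lesssim1$, and $\|w\|_{H^\mu}\lesssim\|u\|_{H^\mu}$ for $\mu\le s+1$. By Lemma 8 and (17),
$$
\|u-Jw\|+\|e(0)\|\lesssim\delta^s+h^{k+1},\qquad\|(1-J)\partial_tw\|\lesssim(\delta^s+h^{k+1})\|\partial_tu\|_{H^s}. \tag{22}
$$

Call $T$ an *inner cell* if $B_T\subset\Omega_\delta$, and a *wall cell* otherwise. Since $u$ is Lipschitz and vanishes on $\partial\Omega$, we have $\|u\|_{L^\infty(B_T)}\lesssim\delta$ for wall cells.

**Step 1: the oscillation terms.** On wall cells, use (7) with $\mu=s-1$. On inner cells $w=G_\delta*u$, so we can use (7) with $\mu=l$ together with $\|G_\delta*u\|_{H^{l+1}}\lesssim\delta^{s-l-1}$. This gives
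$$
\Big(\sum_T\|u\|^2_{L^\infty(B_T)}\,d_l(\nabla w;B_T)^2\Big)^{1/2}\lesssim\delta h^{s-1}+h^l\delta^{s-l-1}\lesssim\delta^s .
$$
The last inequality holds because $l+1\ge\tau$, so that $(h/\delta)^{l+1}\le h$ by (3).

This bounds the last term of $\epsilon_0$. Combined with (19) and (7), it also gives
$$\operatorname{osc}(u\cdot\nabla w)\lesssim\delta^s+\Lambda h^s\lesssim\delta^s.$$
Moreover, (7) gives $h\operatorname{osc}(\Delta w)+\operatorname{osc}(\nabla w)\lesssim h^s\|u\|_{H^{s+1}}$.

**Step 2: splitting the residual.** Let $v\in Z^k$ and $z=v-K^*v$. By (18),
$$\ell(v)=(g,J_rz)=(g-Kg,v)-(g,z-J_rz).$$
Since $K$ commutes with $\partial_t$,
$$
\varrho(v)=\big(u\cdot\nabla Ku-K(u\cdot\nabla u),v\big)+\nu\big(K\Delta u-\Delta Ku,v\big)-(g,z-J_rz). \tag{23}
$$

**Step 3: the convective commutator.** This is a variant of Friedrichs' commutator argument [8]. Cover $\operatorname{supp}\zeta$ by balls $B$ of radius $\delta$, centred in $\Omega$, whose doubles have bounded overlap.

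If $\zeta=1$ on $B$, let $u_B$ be the value of $u$ at the centre of $B$. Otherwise let $u_B=0$. In both cases $|u-u_B|\lesssim\delta$ on $2B$, and $u_B\cdot\nabla Ku=K(u_B\cdot\nabla u)$ on $B$. By Lemma 8(1) and (19),
$$
\begin{aligned}
\|u\cdot\nabla Ku-K(u\cdot\nabla u)\|_B
&\le\|(u-u_B)\cdot\nabla Ku\|_B+\|K((u-u_B)\cdot\nabla u)\|_B\\
&\lesssim\delta\|\nabla Ku\|_B+\delta\,d_l(\nabla u;2B)+d_l(u;2B).
\end{aligned}
$$
Square and sum over $B$, and use (7) and Lemma 8(1). The first term of (23) is then $\lesssim\delta^s\|v\|$.

**Step 4: the viscous commutator.** Put $\psi=N_\delta*\operatorname{curl}u$. Then
$$K\Delta u-\Delta Ku=\operatorname{curl}\varphi,\qquad\varphi=-2(\nabla\zeta\cdot\nabla)\psi-(\Delta\zeta)\psi .$$
By (20) with $\mu=s$, we have $\|\varphi\|+\delta\|\nabla\varphi\|\lesssim\delta^s\|u\|_{H^{s+1}}$. Using (10) and $h\le\delta$,
$$
|(\operatorname{curl}\varphi,v)|\le|(\varphi,\operatorname{curl}Rv)|+|(\operatorname{curl}\varphi,v-Rv)|\lesssim\delta^s\|u\|_{H^{s+1}}\|\nabla Rv\|.
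$$

**Step 5: the error from the load degree.** By (9),
$$|(g,z-J_rz)|\lesssim\sum_T\operatorname{osc}_T(g)\,\eta_T^r(z).$$
Lemma 8(3) and (10) give
$$
\Big(\sum_T\eta^r_T(z)^2\Big)^{1/2}\lesssim h\|\nabla Rv\|\lesssim\|v\|,
$$
$$
\Big(\sum_{T\text{ inner}}\eta^r_T(z)^2\Big)^{1/2}\lesssim h^{r+1}\|D^{r+1}G_\delta*v\|\lesssim(h/\delta)^{r+1}\|v\| .
$$
By (7), the part $\partial_tu-\nu\Delta u$ of $g$ therefore contributes at most a constant times
$$h^s\|\partial_tu\|_{H^s}\|v\|+\nu h^s\|u\|_{H^{s+1}}\|\nabla Rv\|.$$

For the convective part, (19) gives
$$\operatorname{osc}_T(u\cdot\nabla u)\lesssim\|u\|_{L^\infty(B_T)}\,d_l(\nabla u;B_T)+d_l(u;B_T).$$
So the wall cells contribute $\lesssim(\delta h^{s-1}+h^s)\|v\|\lesssim\delta^s\|v\|$. By (3), the inner cells contribute
$$\lesssim h^{s-1}(h/\delta)^{r+1}\|v\|=\delta^s\|v\|.$$

**Conclusion.** Steps 2–5 show that we may take
$$\varrho_0\lesssim\delta^s(1+\|\partial_tu\|_{H^s}),\qquad \varrho_1\lesssim\delta^s\|u\|_{H^{s+1}}.$$
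Together with Step 1 and (22), this gives
$$\|e(0)\|+\|\epsilon_0\|_{L^1}+\nu^{1/2}\|\epsilon_1\|_{L^2}\lesssim\delta^s+h^{k+1}.$$
Proposition 7, (22) and (3) now yield
$$\|u-u_h\|_{L^\infty(L^2)}\lesssim h^{\alpha(s,r)}+h^{k+1}.\qquad∎$$
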